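# TOROIDAL SCHUR DUALITY IN EVERY LEVEL

Claude

*Autonomous unpublished manuscript*

Varagnolo and Vasserot [VV] attach to each module over the double affine Hecke algebra $\ddot H_l$ a module of level $l$ over the quantum toroidal group of $\mathfrak{sl}(n+1)$. They prove that this functor is an equivalence when $l+1<n$. The later degenerate and super versions ([G], [Lu]) also keep $l$ small with respect to the rank. We remove the restriction on $l$. When the parameters $q,d$ are multiplicatively independent, we show that the category of modules of level $l$ is the product of the module categories of
$$\ddot H_a\big((q/d)^{n+1}\big)\otimes\ddot H_b\big((qd)^{n+1}\big),\qquad a,b\ge0,\quad l-a-nb\in(n+1)\mathbb N .$$
The functor of [VV] is the inclusion of the factor $(l,0)$, so it is fully faithful for all $l$ and $n\ge 2$. We also prove that the independence hypothesis is necessary for our theorem, and that, for any $d$, the functor of [VV] is an equivalence exactly when $l<n$. The precise statements are in section 7.

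The two Hecke algebras come from the two vector representations of [FJMM]. A classical model is the study of bounded $\mathfrak{sl}_n(A)$-modules in [MNS], and a related appearance of a product of two Cherednik algebras is in [BC]. The idea that toroidal modules are governed by the quantum loop algebra of $\mathfrak{sl}(\infty)$ is due to Hernandez [H] (see also [M]). Our completions follow [L], [DFO] and [BT], and 3.3 is modelled on the extremal vectors of [K].

Throughout, $n\ge2$, $N=n+1$, $q,d\in\mathbb C^\times$, and $q$ is not a root of unity. Put
$$\rho=q/d,\qquad x=\rho^N,\qquad\bar x=(qd)^N.$$
We call $d$ **generic** if $q^jd^k=1$ forces $j=k=0$. Modules may have any dimension.

## 1. The toroidal Hecke algebra.

**1.1. Definition.** The algebra $\ddot H_l=\ddot H_l(x)$ has generators $T_s$ $(1\le s<l)$, commuting generators $Y_s^{\pm1}$ $(1\le s\le l)$, and $Q^{\pm1}$. The $T_s$ satisfy the braid relations, and
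$$(T_s+1)(T_s-q^2)=0,\qquad T_sY_{s+1}T_s=q^2Y_s,\qquad T_sY_t=Y_tT_s\quad(t\ne s,s+1),$$
$$QT_{s-1}Q^{-1}=T_s\quad(1<s<l),\qquad Q^2T_{l-1}Q^{-2}=T_1,$$
$$QY_sQ^{-1}=Y_{s+1}\quad(s<l),\qquad QY_lQ^{-1}=xY_1.\tag{1.1.1}$$
Set $\ddot H_0=\mathbb C$, $X_1=QT_{l-1}^{-1}\cdots T_1^{-1}$ and $X_{s+1}=q^{-2}T_sX_sT_s$. The $T_s$ generate the Hecke algebra $H_l$. Together with the $Y_s^{\pm1}$ they generate the affine Hecke algebra $\dot H_l$.

**1.2.** We use the following standard facts (see [C]). Let $\mathcal R=\mathbb C[Y_1^{\pm1},\dots,Y_l^{\pm1}]$, $W=\mathfrak S_l$ and $\hat W=\mathbb Z^l\rtimes W$, with translations $t_\beta(Y_s)=x^{\beta_s}Y_s$. The $T_w$, $w\in\hat W$, form an $\mathcal R$-basis of $\ddot H_l$. The algebra $\dot H_l$ is free of finite rank over its centre $\mathcal R^W$, and becomes central simple over the fraction field. The intertwiners $\phi_s=T_s(Y_s-Y_{s+1})-(q^2-1)Y_s$ exchange $Y_s$ and $Y_{s+1}$, and
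$$\phi_s^2=(Y_s-q^2Y_{s+1})(Y_{s+1}-q^2Y_s).\tag{1.2.1}$$

For a composition $\nu$ of $l$, let $\mathsf S_\nu$ be the idempotent of the parabolic subalgebra of $H_l$ on which its generators act by $q^2$. Put $\mathsf S=\mathsf S_{(l)}$. We view a character $y$ of $\mathcal R$ as a sequence $(y_s)_{s\in\mathbb Z}$ with $y_{s+l}=xy_s$. Then $Q$ shifts the sequence and $\phi_s$ exchanges adjacent terms periodically.

**1.3. Lemma.** *(i) If $q$ and $x$ are multiplicatively independent, then $\ddot H_l\mathsf S\ddot H_l=\ddot H_l$.*

*(ii) Suppose that $l$ is the least positive integer with $q^{2l}\in x^{\mathbb Z}$, and that $q^{2l}=x^m$ with $0<m<l$. Then there is a right module $M\neq0$ with $M\mathsf S=0$.*

*Proof.* (i) The ideal $\mathfrak a=\mathcal R\cap\ddot H_l\mathsf S\ddot H_l$ is nonzero, because every nonzero ideal of $\dot H_l$ meets the centre. It is stable under conjugation by $Q^{\pm1}$ and under $f\mapsto\phi_sf\phi_s$. So its zero set is stable under shifts, and under exchanges of adjacent terms whose ratio is not $q^{\pm2}$.

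Suppose that $y$ is a zero. Choose $h:\mathbb C^\times\to\mathbb Z$ with $h(xc)=h(c)+1$ and $h(q^2c)=h(c)$. Order $\{1,\dots,l\}$ by the values $s-l\,h(y_s)$, and let $k\in\mathbb Z^l$ be non-increasing for this order. The sequence of $(x^{k_1}y_1,\dots,x^{k_l}y_l)$ is a rearrangement of $y$ in which terms with equal $h$ keep their order. A reduced expression of this rearrangement uses only permitted exchanges. We obtain a Zariski dense set of zeros, a contradiction.

(ii) The sequence of $y=(1,q^2,\dots,q^{2l-2})$ has distinct terms, and each term $c$ precedes $q^2c$. The module induced from $y$ is a direct sum of weight lines, indexed by the rearrangements $w\in\hat W$. An intertwiner that lengthens $w$ is nonzero on the corresponding line. By (1.2.1), an intertwiner that restores the order of a reversed pair $c,q^2c$ is therefore zero. So the lines with a reversed pair span a proper submodule. Let $M$ be the quotient.

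Let $v\in M\mathsf S$ have a nonzero component of weight $y'$. We have $v\phi_s=v(Y_s-q^2Y_{s+1})$, and $Y_s-q^2Y_{s+1}$ vanishes at no weight of $M$. Hence all permutations of $(y'_1,\dots,y'_l)$ are weights of $M$. But the positions of $c$ and $q^{2l}c$ in $y'$ differ by $ml$, and $m<l$. Thus two consecutive members of $c,q^2c,\dots,q^{2l}c$ lie in one period, and some permutation reverses such a pair. This is a contradiction. ∎

**1.4.** Let $\Sigma_k$ be the $k$-th elementary symmetric polynomial. The next lemma is known in other settings (see [BFN], [W]), and we adapt the usual leading term argument.

**Lemma.** *If $x$ is not a root of unity, $\mathsf S\ddot H_l\mathsf S$ is generated by $\mathcal R^W\mathsf S$ and the elements $\Sigma_k(X^{\pm1})\mathsf S$.*

*Proof.* In the polynomial representation [C], $T_w$ acts by an element of $\sum_{w'\le w}\mathbb C(Y)w'$. The algebra $\mathsf S\ddot H_l\mathsf S$ acts on $\mathcal R^W$ by $W$-invariant difference operators $\sum c_\beta t_\beta$. The element $\Sigma_k(X)\mathsf S$ acts by a Macdonald operator, whose nonzero terms are indexed by the $0$–$1$ vectors with $k$ ones. For dominant $\alpha$, say that an operator has order $\le\alpha$ if it involves only conjugates of dominant weights $\le\alpha$.

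Let $w_\alpha$ be the shortest element of $Wt_\alpha W$, and write $w_\alpha W=t_{\alpha'}W$. The stabilizer $W'=W\cap w_\alpha Ww_\alpha^{-1}$ of $\alpha'$ is a standard parabolic subgroup. Its symmetrizer $\mathsf S'$ satisfies $\mathsf S'T_{w_\alpha}\mathsf S=T_{w_\alpha}\mathsf S$ and $\mathsf S'\mathcal R\mathsf S'=\mathcal R^{W'}\mathsf S'$. So $\mathsf S\ddot H_l\mathsf S$ is spanned by the elements
$$z_\alpha(g)=\mathsf S\,g\,T_{w_\alpha}\mathsf S,\qquad g\in\mathcal R^{W'}.$$
The operator $z_\alpha(g)$ has order $\le\alpha$. Only the terms of the left factor $\mathsf S$ indexed by $W'$ contribute to its coefficient at $t_{\alpha'}$. This coefficient is therefore $gC_\alpha$, with $C_\alpha$ independent of $g$.

Let $m_\alpha$ be the product of Macdonald operators $\prod_k\Sigma_k(X)^{\alpha_k-\alpha_{k+1}}\mathsf S$, where $\alpha_{l+1}=0$. It is a linear combination of the $z_\beta(1)$ with $\beta\le\alpha$, and has a nonzero coefficient at $t_{\alpha'}$. Thus $C_\alpha\ne0$.

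Insert the power sum $p_r(Y)$ between two factors of $m_\alpha$, or at one end. This multiplies the coefficient by $t_\beta(p_r)$, where $\beta$ is the corresponding partial sum of the minuscule summands of $\alpha'$. Since $x^r\ne1$, these functions determine the power sums of the blocks of $W'$ by a triangular system. So they generate $\mathcal R^{W'}$.

The subalgebra in the statement therefore contains an element of order $\le\alpha$ with coefficient $gC_\alpha$ at $t_{\alpha'}$. Since no $C_\beta$ vanishes, it differs from $z_\alpha(g)$ by a combination of elements $z_\beta(g')$ with $\beta<\alpha$. We conclude by induction. ∎

## 2. The toroidal quantum group and the duality functors.

**2.1. Definition.** Let $I=\mathbb Z/N$, and let $(a_{ij})$ be the Cartan matrix of type $A_n^{(1)}$. Put $m_{i,i\pm1}=\mp1$, $m_{ij}=0$ otherwise, and
$$g_{ij}=g_{ij}(z,w)=\frac{q^{a_{ij}}d^{m_{ij}}z-w}{d^{m_{ij}}z-q^{a_{ij}}w}.$$
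The algebra $\mathbf U$ is the quantum toroidal group of [VV] with trivial central charge. It is generated by the coefficients of $e_i(z)=\sum_r e_{i,r}z^{-r}$, $f_i(z)=\sum_r f_{i,r}z^{-r}$, and of commuting series $k_i^\pm(z)$ in $z^{\mp1}$ with constant terms $k_i^{\pm1}$. The relations are $k_0\cdots k_n=1$,
$$k_i^\pm(z)e_j(w)=g_{ij}\,e_j(w)k_i^\pm(z),\qquad k_i^\pm(z)f_j(w)=g_{ij}^{-1}f_j(w)k_i^\pm(z),$$
$$e_i(z)e_j(w)=g_{ij}\,e_j(w)e_i(z),\qquad f_i(z)f_j(w)=g_{ij}^{-1}f_j(w)f_i(z),$$
$$(q-q^{-1})[e_i(z),f_j(w)]=\delta_{ij}\,\delta(z/w)\big(k_i^+(z)-k_i^-(z)\big),$$
and the cubic Serre relations [VV, (2.1.8), (2.1.9)] for $a_{ij}=-1$. In the second line denominators are cleared when $a_{ij}\ne0$. We write $e_i=e_{i,0}$ and $f_i=f_{i,0}$.

**2.2.** Weights are elements $\nu=\sum\nu_i\epsilon_i$ of $\mathbb Z^N/\mathbb Z(1,\dots,1)$, and $k_i$ acts on weight $\nu$ by $q^{\nu_i-\nu_{i+1}}$. A module is **bounded** if it is the direct sum of finitely many weight spaces. Let $\mathcal C$ be the category of bounded modules.

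Let $V$ be the vector representation of $U_q(\mathfrak{sl}(N))$. A bounded module has **level** $l$ if all its weights are weights of $V^{\otimes l}$. For $l\le n$ these are exactly the integrable modules of level $l$ with trivial central charge of [VV]. Put $\lambda_{a,b}=a\epsilon_1-b\epsilon_N$.

**2.3.** Let $h_{i,0}$ act on weight $\nu$ by $\nu_i-\nu_{i+1}$, and define the other $h_{i,r}$ by
$$k_i^\pm(z)=k_i^{\pm1}\exp\sum_{r>0}\frac{1-q^{\mp2r}}r\,h_{i,\pm r}\,z^{\mp r}.$$
The polynomial ring $\Lambda=\mathbb C[h_{i,r}: i\in I,\ r\in\mathbb Z]$ acts on every bounded module.

A **divisor** over a commutative algebra $K$ is a finite integral combination $D$ of elements $(i,c)\in I\times K^\times$. We call $i$ the **colour** of $(i,c)$, and write $D_i$ for the part of colour $i$. The divisor defines a homomorphism $\Lambda\to K$ under which
$$h_{i,r}\mapsto\sum_cD(i,c)\,c^r,\qquad k_i^\pm(z)\mapsto\prod_c\Big(\frac{qz-q^{-1}c}{z-c}\Big)^{D(i,c)}.$$
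Over a field this homomorphism determines $D$, and we identify the two. Put
$$\sigma(i,c)=(i+1,\rho c),\qquad\tau(i,c)=(i-1,qd\,c),\qquad\alpha_p=(1-\sigma)(1-\tau)p.$$
The first line of relations in 2.1 becomes
$$[h_{j,r},e_i(w)]=h_{j,r}(\alpha_{(i,w)})\,e_i(w),\qquad[h_{j,r},f_i(w)]=-h_{j,r}(\alpha_{(i,w)})\,f_i(w).\tag{2.3.1}$$
Note that $h_{i,r}(\alpha_{(i,w)})=(1+q^{2r})w^r\neq0$.

**2.4.** For all $l$ and $d$, [VV, Theorem 3.5] makes $\Phi_l(M)=M\otimes_{H_l}V^{\otimes l}$ a $\mathbf U$-module of level $l$, for any right $\ddot H_l(x)$-module $M$. We recall two features of this action.

Let $\mathbf j$ be non-decreasing with content $\nu$. The weight space of weight $\nu$ is $M\otimes v_{\mathbf j}\simeq M\mathsf S_\nu$, and $\Lambda$ acts on it by right multiplication through the divisor
$$(1-\tau)\sum_s\sigma^{j_s}(0,\xi_s),\qquad\xi_s=q^{-N}Y_s^{-1}.\tag{2.4.1}$$
For nonzero colours this is [VV, Theorem 3.3]. For colour $0$ it follows from the definition in [VV, 3.5] and the two lemmas of [VV, 3.4].

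Next, $e_iv_{i+1}=v_i$ and $f_iv_i=v_{i+1}$ in $V$, with indices modulo $N$. These operators act on $\Phi_l(M)$ through the coproducts $e_i\otimes k_i+1\otimes e_i$ and $f_i\otimes1+k_i^{-1}\otimes f_i$. For $i=0$, the term acting on the $s$-th factor also multiplies $M$ by $X_s$, respectively $X_s^{-1}$. Put
$$E_k=e_1^k\cdots e_n^ke_0^k,\qquad F_k=f_0^kf_n^k\cdots f_1^k.$$
On $M\otimes v_1^{\otimes l}$ these words carry $k$ factors once around the cycle. Each node contributes $[k]!$, and the remaining powers of $q$, from nodes $0$ and $1$, cancel. So
$$E_k\text{ and }F_k\text{ act on }M\mathsf S\text{ by }([k]!)^N\Sigma_k(X)\text{ and }([k]!)^N\Sigma_k(X^{-1}).\tag{2.4.2}$$

The map $i\mapsto-i$ identifies the algebras with parameters $d$ and $d^{-1}$. This **mirror** symmetry exchanges $\sigma$ with $\tau$, $x$ with $\bar x$, and $\epsilon_j$ with $-\epsilon_{1-j}$. Applied to $\Phi_l$, it gives a functor $\bar\Phi_l$ on right $\ddot H_l(\bar x)$-modules.

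**2.5.** We use affine Schur duality in the following form ([CP, Theorem 4.2], [VV, 3.3 and 4.1]). Let $m>\max(l,2)$. Then $M\mapsto M\otimes_{H_l}(\mathbb C^m)^{\otimes l}$ is an equivalence from right $\dot H_l$-modules to modules of level $l$ over the quantum loop algebra of $\mathfrak{sl}(m)$. The Cartan currents act by (2.4.1), restricted to colours $1,\dots,m-1$. Here, as in [VV, 2.3], $d$ is removed from the relations by rescaling the variables.

**2.6.** Let $P',P''$ be modules over a field which are direct sums of eigenspaces of $\Lambda$, whose eigenvalues are divisors. By (2.3.1), a component of $e_i(z)$ or $f_i(z)$ between two eigenspaces is a multiple of some $\delta(c/z)$, and it changes the divisor by $\pm\alpha_{(i,c)}$. Suppose that no $\langle\sigma,\tau\rangle$-orbit meets the divisors of both modules. Then the Drinfeld coproduct
$$k_i(z)\otimes k_i(z),\qquad e_i(z)\otimes1+k_i(z)\otimes e_i(z),\qquad f_i(z)\otimes k_i(z)+1\otimes f_i(z)$$
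can be evaluated without poles, and makes $P'\otimes P''$ a module [FJMM, 2.4].

## 3. Definition of the blocks.

In sections 3, 4 and 5, $d$ is generic.

**3.1.** Fix an algebraically closed field $\Bbbk$ of uncountable transcendence degree over $\mathbb C$. A **point** is a homomorphism $\Lambda\to\Bbbk$. Points are added by adding their values on the $h_{i,r}$. The **dimension** of a point is the transcendence degree of its image over $\mathbb C$. The support $\operatorname{Supp}M$ of a bounded module is the zero set of $\operatorname{Ann}_\Lambda M$. The weights of its points are the weights of $M$. A point of the support is **minimal** if its kernel is a minimal prime over the annihilator.

The maps $\sigma,\tau$ generate a free action of $\mathbb Z^2$ on $\mathcal X=I\times\Bbbk^\times$. So we can choose a **height** $\operatorname{ht}:\mathcal X\to\mathbb Z$ that lifts the colour, is raised by $1$ under $\sigma$, and is lowered by $1$ under $\tau$. Let $D_{[j]}$ be the part of $D$ of height $j$. If $\deg D=0$, define the **unfolded weight** $\mu(D)\in\bigoplus_{j\in\mathbb Z}\mathbb Z\epsilon_j$ by $\mu_j-\mu_{j+1}=\deg D_{[j]}$. Reducing indices modulo $N$ gives the weight of $D$.

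A divisor has **type** $(a,b)$ if
$$D=(1-\tau)F+(1-\sigma)G,\qquad F,G\ge0,\quad\deg F=a,\quad\deg G=b.$$
Let $Z_{a,b}$ be the set of these divisors. For such a $D$,
$$\mu(D)=\sum_{p\in F}\epsilon_{\operatorname{ht}p}-\sum_{p\in G}\epsilon_{1+\operatorname{ht}p}.\tag{3.1.1}$$
The **class** of $D$ is the pair formed by the images of $F$ in $\mathbb Z[\mathcal X/\sigma]$ and of $G$ in $\mathbb Z[\mathcal X/\tau]$.

**Lemma.** *(i) The class, and hence the type, depends only on $D$ modulo the span of the $\alpha_p$.*

*(ii) The sets $Z_{a,b}$ are closed and pairwise disjoint.*

*(iii) Fix $a,b,i$ and a sign. There is a monic polynomial over $\Lambda$ whose specialization at $D$ vanishes at $c$ whenever $D$ and $D\pm\alpha_{(i,c)}$ lie in $Z_{a,b}$. The same holds with $c^{-1}$ in place of $c$.*

*Proof.* The image of $D$ in $\mathbb Z[\mathcal X/\sigma]$ is $(1-\tau)F$, and $1-\tau$ is injective on that group. With the mirror statement this gives (i) and the disjointness. In particular, $0$ has type $(0,0)$ only, and $\pm\alpha_p$ has no type.

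Fix the colours of the points of $F$ and $G$, and let $u,v$ be their coordinates. For $r>0$ the $h_{j,r}(D)$ are homogeneous polynomials in $u,v$. At a common zero, the nonzero coordinates form a divisor which has a type and is equal to $0$. So the origin is the only common zero, and $u,v$ are integral over the algebra generated by these polynomials. Using $r<0$, the same holds for their inverses. Thus $Z_{a,b}$ is a finite union of images of finite morphisms, which proves (ii).

For (iii), fix also the colours of $D'\in Z_{a,b}$. Consider the cone in the coordinates $u,v,u',v',c$ defined by $h_{j,r}(D')=h_{j,r}(D)\pm h_{j,r}(\alpha_{(i,c)})$ for $r>0$. Since $\pm\alpha_p$ has no type, the origin is again the only common zero of the $h_{j,r}(D)$. So $c$ is integral over $\Lambda$ on this cone. Multiply the equations obtained for the finitely many choices of colours. For $c^{-1}$ use $r<0$. ∎

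**3.2. Lemma.** *Let $M$ be bounded, $\eta$ a minimal point of its support, and $i\in I$. There are $p_1,\dots,p_k\in\mathcal X$ of colour $i$, and $0\le s\le k$, such that*
$$\eta^+=\eta+\alpha_{p_1}+\dots+\alpha_{p_s},\qquad\eta^-=\eta-\alpha_{p_{s+1}}-\dots-\alpha_{p_k}$$
*lie in $\operatorname{Supp}M$, and $\eta^+$ agrees with $p_1+\dots+p_k$ on all $h_{i,r}$.*

*Proof.* Let $\mathbf U_i$ be the quantum loop algebra of $\mathfrak{sl}(2)$ at node $i$. By (2.3.1), $\Lambda=\mathbb C[h_{i,r}:r\in\mathbb Z]\otimes\Lambda^\perp$. Here $\Lambda^\perp$ commutes with $\mathbf U_i$, and is generated by linear forms vanishing on the $\alpha_p$ of colour $i$.

Take the $\mathbf U_i$-submodule generated by the top eigenspace of $h_{i,0}$, and inside it the largest submodule meeting that eigenspace trivially. Induction on the top eigenvalue gives a finite $\Lambda$-stable filtration of $M$. Each layer $L$ is generated by its top eigenspace $L_k$, and every nonzero submodule of $L$ meets $L_k$. We may replace $M$ by one such layer.

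Regard $\mathbf U_i$ as the first node of the quantum loop algebra of $\mathfrak{sl}(m)$, with $m>\max(k,2)$. Let the other Cartan currents act on $L_k$ by $1$. Form the Verma module on $L_k$, and let $\tilde L$ be its quotient by the largest submodule meeting $L_k$ trivially. The $\mathbf U_i$-submodule of $\tilde L$ generated by $L_k$ is $L$. In $\tilde L$ we have $f_1^{k+1}L_k=0$ and $f_jL_k=0$ for $j>1$. Hence $\tilde L$ is integrable with weights $\le k\epsilon_1$, so it has level $k$.

By 2.5, $\tilde L$ comes from an $\dot H_k$-module $M_0$, generated by $M_0\mathsf S=L_k$. By functoriality $\Lambda^\perp$ acts on $M_0$ by endomorphisms. Thus $L_{k-2s}=M_0\mathsf S_{(k-s,s)}$, and $h_{i,r}$ acts there by
$$\sum_{t\le k-s}w_t^r-q^{2r}\sum_{t>k-s}w_t^r,$$
where $w_t$ is a fixed multiple of $Y_t^{-1}$.

Let $\Theta$ be the image of $\Lambda^\perp[w_1^{\pm1},\dots,w_k^{\pm1}]$ in $\operatorname{End}M_0$. The point $\eta$ is minimal in the support of some $L_{k-2s}$. Minimal primes lift along inclusions of rings, and $\Theta$ is integral over the image of the $(k-s,s)$-symmetric elements. So $\eta$ comes from a homomorphism $\Theta\to\Bbbk$. Let the $p_t$ be the images of the $(i,w_t)$, in reverse order.

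A fully symmetric element acts on $M_0$ by an endomorphism, so it kills $M_0$ as soon as it kills $M_0\mathsf S$. Hence the same homomorphism gives points of the supports of $L_k$ and $L_{-k}$. These are $\eta^+$ and $\eta^-$. ∎

Here $k$ is bounded in terms of the weights of $M$. So the minimal points are divisors with boundedly many terms, and all points of the support have bounded dimension.

**3.3. Lemma.** *Let $\mathcal E$ be a nonempty set of divisors of degree $0$. Suppose that for each $D\in\mathcal E$ and $i\in I$ one of the following holds:*
$$D_i\ge0\quad\text{and}\quad r_iD:=D-(1-\sigma)(1-\tau)D_i\in\mathcal E,$$
$$D_i\le0\quad\text{and}\quad r_iD:=D-(1-\sigma^{-1})(1-\tau^{-1})D_i\in\mathcal E.$$
*Then $\mathcal E$ contains a divisor of some type $(a,b)$ and of weight $\lambda_{a,b}$.*

*Proof.* On unfolded weights, $r_i$ exchanges $\mu_j$ and $\mu_{j+1}$ for all $j\equiv i$. These maps generate the affine symmetric group. Since $N\ge3$, this group can move any two residue classes to any two residues, with arbitrary shifts.

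Move two classes to the residues $i,i+1$, so that no nonzero entry of one is adjacent to a nonzero entry of the other. The numbers $\mu_j-\mu_{j+1}$, $j\equiv i$, cannot take both signs. So no class has entries of both signs, and no two classes have nonzero entries of the same sign. We can therefore find $D\in\mathcal E$ whose positive entries lie at positions $\equiv1$, whose negative entries lie at positions $\equiv0$, and whose nonzero entries are at mutual distance at least $3$.

For an element of $\mathcal E$, a part of fixed height has constant sign, so it vanishes if its degree does. Thus $D$ is the sum of the $D_{[j-1]}+D_{[j]}$ with $\mu_j\ne0$.

If $\mu_j>0$, then $D_{[j]}\ge0$. The part of $r_1D$ of height $j-1$ is $D_{[j-1]}+\tau D_{[j]}$, and it has degree $0$. So $D_{[j-1]}+D_{[j]}=(1-\tau)D_{[j]}$. If $\mu_j<0$, the mirror argument gives $D_{[j-1]}\ge0$ and $D_{[j-1]}+D_{[j]}=(1-\sigma)D_{[j-1]}$. Summing over $j$ proves the lemma. ∎

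**3.4. Proposition.** *Every point in the support of a bounded module has a type. If the type $(a,b)$ occurs, it occurs with weight $\lambda_{a,b}$. In particular, only finitely many types occur.*

*Proof.* Suppose that the set $\mathcal S$ of points of the support without a type is nonempty. By 3.1(ii), a point that specializes to an element of $\mathcal S$ has no type either. So the elements of $\mathcal S$ of maximal dimension are minimal points. Let $\mathcal E$ consist of those among them whose weight has maximal Euclidean length.

Take $\eta\in\mathcal E$ and $i\in I$, and apply 3.2. Suppose that $\eta^+=(1-\tau)F+(1-\sigma)G$ with $F,G\ge0$. Then $\sum p_t\le F+G$. Subtracting $\alpha_p$ replaces $p$ by $\sigma p$ in $F$, or by $\tau p$ in $G$. So $\eta$ would have a type. Similarly, if $\eta^-$ had this form, then $\sum p_t\le\sigma^{-1}F+\tau^{-1}G$, and adding the $\alpha_{p_t}$ would give $\eta$ a type. Hence $\eta^\pm\in\mathcal S$.

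The $p_t$ are algebraic over the image of $\eta^+$, and also over that of $\eta^-$. So $\eta^\pm$ have maximal dimension. Their weights have equal length, and the weight of $\eta$ is strictly shorter unless $s\in\{0,k\}$. Thus $\eta$ is one of $\eta^\pm$, and $r_i\eta$ is the other. Now 3.3 gives a point of $\mathcal E$ with a type, a contradiction.

For the second claim, repeat the argument with $\mathcal S=Z_{a,b}\cap\operatorname{Supp}M$. By the first claim and 3.1, this set contains every point of the support that specializes into it, and it contains $\eta^\pm$ along with $\eta$. ∎

**3.5.** Let $\mathbf A$ be a quotient of $\mathbf U$ that is bounded as a left module, and let $\Gamma$ be the image of $\Lambda$ in $\mathbf A$. By 3.4 and 3.1(ii), the types give a finite decomposition of $1$ into orthogonal idempotents $1_{a,b}\in\Gamma$.

**Proposition.** *(i) The $1_{a,b}$ are central in $\mathbf A$.*

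*(ii) The algebra $\mathbf A$ is a union of $\Gamma$-bimodules that are finitely generated on each side.*

*(iii) The series $k_i^\pm(z)$ are the expansions of one fraction $k_i(z)=k_iP^*(z)/P(z)$, where $P,P^*\in\Gamma[z]$ are monic of equal degree with invertible constant terms. The algebra $\Gamma$ is finitely generated.*

*Proof.* Consider the map $\Gamma[w^{\pm1}]\to\mathbf A$ sending $w^r\gamma$ to $e_{i,r}\gamma$. By (2.3.1) its kernel is an ideal, so its image $\mathbf E_i$ has the structure of a commutative ring. Left multiplication by $h_{j,r}$ is multiplication by $h_{j,r}+h_{j,r}(\alpha_{(i,w)})$ in this ring. Hence a point of $\mathbf E_i$ is a pair $(D,p)$ such that $D$ and $D+\alpha_p$ both lie in the support.

By 3.1(i), the left and right images of $1_{a,b}$ in $\mathbf E_i$ agree at all points. Being idempotents, they are equal. By 3.1(iii), some monic polynomials over $\Gamma$ in $w$ and in $w^{-1}$ are nilpotent in $\mathbf E_i$, for either action of $\Gamma$. So $\mathbf E_i$ is finitely generated on each side. The same holds for the $f_{i,r}$, which proves (i) and (ii).

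Choose monic polynomials $P_1,P_2$ with invertible constant terms such that $P_1(z)e_i(z)=0$ and $e_i(z)P_2(z)=0$. Then $P_1(z)[e_i(z),f_i]P_2(z)=0$. So $P=P_1P_2$ kills $k_i^+(z)-k_i^-(z)$, and $P(z)k_i^\pm(z)$ is a polynomial of the required form. Finally, $\Gamma$ is generated by the weight projectors, the coefficients of the $P$ and $P^*$, and the $P(0)^{-1}$. ∎

**3.6.** Let $\mathcal C_{a,b}$ be the category of bounded modules supported in $Z_{a,b}$. By 3.5(i),
$$\mathcal C=\bigoplus_{a,b\ge0}\mathcal C_{a,b}.$$
By (3.1.1), the weights of a module in $\mathcal C_{a,b}$ are weights of $V^{\otimes a}\otimes V^{*\otimes b}$. So $\mathcal C_{a,b}$ is the category of all modules over a bounded quotient $\mathbf A_{a,b}$ of $\mathbf U$.

By 3.4, every nonzero module in $\mathcal C_{a,b}$ has the weight $\lambda=\lambda_{a,b}$. Applying this to quotients, every module is generated by that weight space. Therefore $M\mapsto M_\lambda$ is an equivalence from $\mathcal C_{a,b}$ to the category of modules over
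$$\mathbf B_{a,b}=1_\lambda\mathbf A_{a,b}1_\lambda .$$

## 4. Definition of the unfolded action.

**4.1.** Let $\mathbf A=\mathbf A_{a,b}$. For a closed point $D$ of $\Gamma$, let $\Gamma_D$ be the completed local ring. If $L$ is a bimodule as in 3.5(ii), then $L\otimes_\Gamma\Gamma_D$ is the direct sum of the completions of $L$ at the points $(D',D)$ of $\Gamma\otimes\Gamma$. The same holds on the other side. Taking the union over $L$, we get an algebra $\hat{\mathbf A}$ with orthogonal idempotents $1_D$ such that
$$\hat{\mathbf A}=\bigoplus_{D',D}1_{D'}\hat{\mathbf A}1_D,\qquad\hat{\mathbf A}1_D=\mathbf A\otimes_\Gamma\Gamma_D.$$
We have $\Gamma_D\subset1_D\hat{\mathbf A}1_D$. By 3.1(i), $1_{D'}\hat{\mathbf A}1_D=0$ unless $D$ and $D'$ have the same class.

The component $1_{D+\alpha_p}e_i(z)1_D$, for $p=(i,c)$, takes values in a completion of $\mathbf E_i$. This is a local ring in which $w$ reduces to $c$. So the component can be multiplied by any fraction whose denominator does not vanish at $c$ modulo the maximal ideal. Let $e_{[j]}(z)$ be the sum of the components with $\operatorname{ht}p=j$, and define $f_{[j]}(z)$ likewise. These series act on $\hat{\mathbf A}$ by left multiplication, and $e_i(z)=\sum_{j\equiv i}e_{[j]}(z)$.

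**4.2.** By Hensel's lemma, the fraction $k_i(z)$ factors uniquely over $\Gamma_D$ as
$$k_i(z)=\prod_{j\equiv i}\tilde k_j(z)$$
under the following conditions. Each $\tilde k_j(z)$ is a unit times a quotient of monic polynomials. The roots $c$ of their reductions satisfy $\operatorname{ht}(i,c)=j$. The unit is fixed by $\tilde k_j(0)\tilde k_j(\infty)=1$ and by requiring $\tilde k_j(\infty)$ to reduce to $q^{\deg D_{[j]}}$. The numerator and denominator have equal degree, because $(i,c)$ and $(i,q^2c)$ have equal height. Almost all the factors are $1$.

Let $j,j'$ have residues $i,i'$, and put $g=g_{ii'}(z,w)$. Write $[\,\cdot\,]$ for $1$ or $0$ according as a condition holds or fails. If $w$ has height $j'$ and $g\neq1$, the zero and the pole of $g$ have the unique height that is $\equiv i$ and within $1$ of $j'$. Uniqueness of the factorization, applied in the completion of $\mathbf E_{i'}$, gives
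$$\tilde k_j(z)\,e_{[j']}(w)=g^{[\,|j-j'|\le1\,]}\,e_{[j']}(w)\,\tilde k_j(z).\tag{4.2.1}$$
The inverse factor appears for $f_{[j']}$. Now define
$$K_j^>=\prod_{m>0}\tilde k_{j+mN},\qquad K_j^<=\prod_{m<0}\tilde k_{j+mN},$$
$$\tilde e_j(z)=e_{[j]}(z)K_j^>(z)^{-1},\qquad\tilde f_j(z)=f_{[j]}(z)K_j^<(z)^{-1}.$$

**4.3.** Let $\tilde{\mathbf U}$ be defined as in 2.1, with index set $\mathbb Z$, the Cartan matrix of type $A_\infty$, and no condition on the product of the $k_j$. After rescaling the variables, it is the quantum loop algebra of $\mathfrak{sl}(\infty)$.

**Proposition.** *The series $\tilde e_j,\tilde f_j,\tilde k_j$ define an action of $\tilde{\mathbf U}$ on $\hat{\mathbf A}$ commuting with right multiplication. The subspace $1_D\hat{\mathbf A}$ has weight $\mu(D)$, and $\hat{\mathbf A}1_D=\tilde{\mathbf U}\,\Gamma_D$.*

*Proof.* The relations with the $\tilde k_j$ follow from (4.2.1).

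A product of components of currents, applied to $1_D$, factors through a finite local $\Gamma_D$-algebra in which each variable reduces to the coordinate of its point. By the Chinese remainder theorem, every relation of 2.1 therefore holds separately for each choice of heights of the variables. In particular, if $|j-j'|>1$, the function $g$ is invertible there and
$$e_{[j]}(z)e_{[j']}(w)=g\,e_{[j']}(w)e_{[j]}(z),\qquad f_{[j]}(z)f_{[j']}(w)=g^{-1}f_{[j']}(w)f_{[j]}(z).$$

Since $N\ge3$, (4.2.1) shows that $K_j^>(z)$ passes $e_{[j']}(w)$ with the factor $g^{[j'>j+1]}$, and that $K_j^<(z)$ does so with the factor $g^{[j'<j-1]}$. The factors are inverted for $f_{[j']}$. Also $g_{ii'}(z,w)g_{i'i}(w,z)=1$.

For $|j-j'|>1$ these factors cancel those in the last display. So $\tilde e_j$ commutes with $\tilde e_{j'}$, and $\tilde f_j$ with $\tilde f_{j'}$. For $|j-j'|\le1$ no factor appears, so the quadratic and Serre relations are inherited from $\mathbf U$. The same rules give
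$$[\tilde e_j(z),\tilde f_{j'}(w)]=g^{[j'>j+1]}\,[e_{[j]}(z),f_{[j']}(w)]\,K_j^>(z)^{-1}K_{j'}^<(w)^{-1}.$$
This vanishes for $j\ne j'$. By partial fractions, the part of $k_i^+-k_i^-$ of height $j$ is $K_j^>K_j^<(\tilde k_j^+-\tilde k_j^-)$. This gives the relation for $j=j'$.

The operators $\tilde e_{j,0},\tilde f_{j,0}$ are nilpotent, because $\mathbf A$ is bounded. So $\tilde k_j(\infty)$ is semisimple by the theory of $U_q(\mathfrak{sl}(2))$. It therefore equals $q^{\deg D_{[j]}}$ in the local ring $\Gamma_D$.

Finally, $\tilde{\mathbf U}\Gamma_D$ is a right $\Gamma_D$-module, and is stable under $\Gamma$ because $k_i=\prod\tilde k_j$. Each of its vectors generates under $\Gamma$ a finite $\Gamma_D$-module. So it is stable under all the $1_{D'}$ and $\Gamma_{D'}$. A component of $e_{i,r}1_{D'}$ is a finite right $\Gamma_{D'}$-combination of components of the $\tilde e_{j,s}1_{D'}$, and likewise for $f_{i,r}$. Thus $\tilde{\mathbf U}\Gamma_D$ is an $\mathbf A$-submodule containing $\Gamma_D$, and it equals $\hat{\mathbf A}1_D$. ∎

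## 5. Definition of an inverse functor.

**5.1.** Let $u_1,\dots,u_a,v_1,\dots,v_b$ be indeterminates. Induce a right $\ddot H_a(x)$-module over $\mathbb C(u)$ from the character $\xi_s\mapsto u_s$ of $\mathcal R$, and let $P'$ be its image under $\Phi_a$. Define $P''$ in the same way from $\bar\Phi_b$ and the $v_t$.

The induced modules have distinct $\mathcal R$-weights, so $\Lambda$ is diagonalizable on $P'$ and $P''$. By 2.6, $P=P'\otimes P''$ is a module over $\mathbb C(u,v)$, with eigenvalues
$$(1-\tau)\sum_s\sigma^{j_s}(0,u_s)+(1-\sigma)\sum_t\tau^{j'_t}(0,v_t),\qquad j_s,j'_t\in\mathbb Z.\tag{5.1.1}$$
It lies in $\mathcal C_{a,b}$. Its weight space of weight $\lambda=\lambda_{a,b}$ is $P'_{\lambda_{a,0}}\otimes P''_{\lambda_{0,b}}$, which is nonzero by 1.3(i).

Fix the class $\chi$ of a closed point. Represent it by points $(0,u_s^0)$ and $(0,v_t^0)$ of height $0$. Put $\mathcal O=\mathbb C[[u-u^0,v-v^0]]$, and let $\hat P$ be obtained from $P$ by extending scalars to the fraction field of $\mathcal O$. The eigenvalues (5.1.1) take values in $\mathcal O$ and reduce to points of class $\chi$. So $\hat P$ is an $\hat{\mathbf A}$-module.

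Let $\hat{\mathcal Z}\subset\mathcal O$ be the completion at $(u^0,v^0)$ of
$$\mathcal Z=\mathbb C[u^{\pm1}]^{\mathfrak S_a}\otimes\mathbb C[v^{\pm1}]^{\mathfrak S_b}.$$
We identify $\mathcal Z$ with the centre of $\dot H_a\otimes\dot H_b$ by means of the elements $\xi_s$ of the two factors.

**5.2.** By (3.1.1), unfolded weights satisfy $\sum|\mu_j|\le a+b$. Call $\mu$ **full** if $\mu=\mu'-\mu''$, where $\mu',\mu''\ge0$ have disjoint supports and sums $a,b$. In that case only finitely many $D$ of class $\chi$ have $\mu(D)=\mu$. Let $1_\mu$ be the sum of their idempotents. Put
$$\omega=\epsilon_{-a}+\dots+\epsilon_{-1}-\epsilon_2-\dots-\epsilon_{b+1}.$$

**Lemma.** *There is an isomorphism*
$$\hat{\mathcal Z}\otimes_{\mathcal Z}(\dot H_a\otimes\dot H_b)^{\rm op}\simeq1_\omega\hat{\mathbf A}1_\omega .$$
*This algebra acts faithfully on $1_\omega\hat P$, with $\hat{\mathcal Z}$ acting by scalars. For full $\mu$, the idempotent $1_\mu$ is equivalent in $\hat{\mathbf A}$ to $\mathsf S_{\mu'}\otimes\mathsf S_{\mu''}$.*

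*Proof.* Take $m$ large. Consider the full weights with $\mu'$ supported in $(-m,0]$ and $\mu''$ supported in $(0,m]$. The sum of their weight spaces in $\hat{\mathbf A}$ is stable under the nodes $0<|j|<m$ of $\tilde{\mathbf U}$. It has level $a$ for the negative nodes, and level $b$ for the positive nodes read in mirror order. These two actions commute.

By 2.5, the quotient of the quantum loop algebra acting on modules of level $a$ is the endomorphism algebra of the functor $M\mapsto\bigoplus_\nu M\mathsf S_\nu$. So we get a homomorphism
$$\pi:(\dot H_a\otimes\dot H_b)^{\rm op}\to1_\omega\hat{\mathbf A}1_\omega .$$
Its image contains the action of all words of weight zero in these nodes. For the weights just considered, $1_\mu$ is equivalent to $\pi(\mathsf S_{\mu'}\otimes\mathsf S_{\mu''})$.

The map $\pi$ does not depend on $m$. Indeed, each $T_s$ is expressed through one $\tilde f_{j,0}\tilde e_{j,0}$. By (2.4.1), the $\xi_s^{\pm1}$ are fixed linear combinations of the Cartan generators $\tilde h_{j,\pm1}$, because $\omega_0=\omega_1=0$.

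A suitable power of $\tilde e_{j,0}$ or $\tilde f_{j,0}$ identifies $1_\mu\hat{\mathbf A}$ with $1_{s_j\mu}\hat{\mathbf A}$. Every full weight is a permutation of one considered above. This gives the last assertion, and shows that $1_\omega\hat P\ne0$.

Let $\Gamma_\omega$ be the product of the $\Gamma_D$ of class $\chi$ with $\mu(D)=\omega$. By 4.3, $1_\omega\hat{\mathbf A}1_\omega$ is spanned by the elements $\tilde f\cdots\tilde f\,\tilde e\cdots\tilde e\,\gamma$ of weight zero, with $\gamma\in\Gamma_\omega$. Every unfolded weight has $\sum_{j\le0}\mu_j\le a$, with equality for $\omega$. So a word containing $\tilde e_0$ acts by zero, and a word of weight zero without $\tilde e_0$ has no $\tilde f_0$. Hence
$$1_\omega\hat{\mathbf A}1_\omega=(\operatorname{im}\pi)\,\Gamma_\omega.$$

Both $\tilde e_0(z)$ and $\tilde f_0(z)$ kill $1_\omega$, since they would make $\sum|\mu_j|$ too large. So $\tilde k_0(z)1_\omega=1_\omega$. By (2.4.1), $\pi$ therefore maps the Laurent polynomials in the $\xi$'s onto a subring of $\Gamma_\omega$ containing $\Gamma1_\omega$. The maximal ideals of $\Gamma_\omega$ lie over $(u^0,v^0)$. So $\pi$ extends by continuity to $\hat{\mathcal Z}\otimes_{\mathcal Z}(\dot H_a\otimes\dot H_b)^{\rm op}$. The image of the extension contains $\Gamma_\omega$, so the extension is surjective.

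On an eigenvector (5.1.1) in $1_\omega\hat P$, the $\xi$'s of the two factors act by permutations of the $u_s$ and of the $v_t$. So $\hat{\mathcal Z}$ acts by scalars, and faithfully. The source of $\pi$ is free over the domain $\hat{\mathcal Z}$ and generically central simple. Each of its nonzero ideals therefore meets $\hat{\mathcal Z}$, and the whole algebra acts faithfully. ∎

**5.3.** A divisor in $Z_{a,b}$ has weight $\lambda$ exactly when $F$ has colour $1$ and $G$ has colour $n$. Its unfolded weight is then full, with $\mu'$ supported on positions $\equiv1$ and $\mu''$ on positions $\equiv0$.

Take finite nonempty sets $\Omega',\Omega''$ of such $\mu',\mu''$, and let $1_\Omega$ be the sum of the $1_{\mu'-\mu''}$. Put $\mathbf O'=\bigoplus_{\mu',\nu'\in\Omega'}\mathsf S_{\mu'}\dot H_a\mathsf S_{\nu'}$, with matrix multiplication, and define $\mathbf O''$ likewise. Lemma 5.2 gives
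$$1_\Omega\hat{\mathbf A}1_\Omega\simeq\hat{\mathcal Z}\otimes_{\mathcal Z}(\mathbf O'\otimes\mathbf O'')^{\rm op}.\tag{5.3.1}$$
This algebra is free of finite rank over $\hat{\mathcal Z}$ and generically central simple. It acts faithfully on $1_\Omega\hat P$, with $\hat{\mathcal Z}$ acting by scalars.

It follows that *$\mathbf B_{a,b}$ acts faithfully on $P_\lambda$.* Indeed, an element acting by zero vanishes in $\mathbf B_{a,b}\otimes_\Gamma\Gamma_D$ for every closed point $D$.

**5.4. Proposition.** *We have $\mathbf B_{a,0}\simeq(\mathsf S\ddot H_a(x)\mathsf S)^{\rm op}$. This algebra is generated by the $h_{1,r}$, $E_k$ and $F_k$. The functor $\Phi_a$ is an equivalence onto $\mathcal C_{a,0}$. The mirror statements hold for $\mathbf B_{0,b}$ and $\bar\Phi_b$.*

*Proof.* By (2.4.1), $\Phi_a$ takes values in $\mathcal C_{a,0}$. The action of $\mathbf B_{a,0}$ on $\Phi_a(M)_\lambda=M\mathsf S$ is natural in $M$. So it is given by a homomorphism to $(\mathsf S\ddot H_a\mathsf S)^{\rm op}$, which is injective by 5.3. By (2.4.1), (2.4.2) and 1.4, the images of the stated elements generate the target. Finally, $M\mapsto M\mathsf S$ is an equivalence by 1.3(i), and so is taking the weight space, by 3.6. ∎

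**5.5. Theorem.** *We have $\mathbf B_{a,b}\simeq\mathbf B_{a,0}\otimes\mathbf B_{0,b}$.*

*Proof.* We first compute the generators of 5.4 on $P_\lambda=P'_{\lambda_{a,0}}\otimes P''_{\lambda_{0,b}}$. The eigenvalues on the second factor are $G-\sigma G$, with $G$ of colour $n$. So $h_{1,r}$ acts as $h_{1,r}\otimes1$.

Expand $F_k=f_0^kf_n^k\cdots f_1^k$ by the coproduct. For reasons of weight, $f_1,\dots,f_{n-1}$ kill the second factor, and $f_0$ kills it even after any power of $f_n$. For $f_0^k$ to be nonzero on the first factor, all $k$ copies of $f_n$ must have acted there. So the only surviving term has every $f_i$ on the first factor.

A point of $F$ moved by $f_n$ at $p=(n,c)$ is then moved by $f_0$ at $\sigma p=(0,\rho c)$. The corresponding Cartan factor $k_n(c)k_0(\rho c)$ equals $1$ on $G-\sigma G$, and the other Cartan factors are $1$. Thus $F_k$ acts as $F_k\otimes1$.

In $E_k=e_1^k\cdots e_n^ke_0^k$, the operator $e_n$ kills the second factor even after any power of $e_0$. So all $k$ copies of $e_0$ must act on the first factor, and then so must all the other letters. Hence $E_k$ acts as $E_k\otimes1$. In the same way, the mirror generators act on the second factor alone.

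By 5.3 and 5.4, we obtain a homomorphism
$$\iota:\mathbf B_{a,0}\otimes\mathbf B_{0,b}\to\mathbf B_{a,b}$$
compatible with the actions on $P_\lambda$. By (5.1.1), it identifies the tensor product of the two images of $\Lambda$ with $\Gamma1_\lambda$. Indeed, both are the Laurent polynomials symmetric in the coordinates of $F$ and in those of $G$.

We can therefore complete $\iota$ as in 4.1, and multiply by $1_\Omega$ on both sides. The target becomes the right-hand side of (5.3.1). So does the source, by (5.3.1) for the types $(a,0)$ and $(0,b)$. The completed map is $\hat{\mathcal Z}$-linear, because $\hat{\mathcal Z}$ acts on $1_\Omega\hat P$ by the same scalars through both algebras.

We have obtained a unital $\hat{\mathcal Z}$-algebra endomorphism of an algebra that is free of finite rank and generically central simple. Over the fraction field it is an inner automorphism, so its determinant is $1$. Hence it is bijective.

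Let $\Omega',\Omega''$ grow, and let $\chi$ vary. We find that $\iota\otimes_\Gamma\Gamma_D$ is bijective for every closed point $D$ of weight $\lambda$. So $\iota$ is bijective. ∎

## 6. The range of the original duality.

In this section $d$ is arbitrary.

**6.1. Proposition.** *If $l<n$, then $\Phi_l$ is an equivalence onto the modules of level $l$.*

*Proof.* The case $l=0$ is clear. Otherwise we follow [VV, 4.2], with different test vectors.

Apply affine duality to the subalgebra of nodes $1,\dots,n$ and to the subalgebra of zero modes. These two subalgebras generate $\mathbf U$, which gives full faithfulness. Affine duality also writes any module of level $l$ as $M\otimes_{H_l}V^{\otimes l}$, where $M$ carries actions of the two affine Hecke algebras generated by $T,Y$ and by $T,X$. It remains to prove (1.1.1).

Put $\mathbf v=v_1\otimes\dots\otimes v_l$ and $\mathbf w=v_2\otimes\dots\otimes v_l\otimes v_N$. The maps $m\mapsto m\otimes\mathbf v$ and $m\mapsto m\otimes\mathbf w$ are injective, and
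$$e_0(m\otimes\mathbf v)=q^{1-l}\,mQ\otimes\mathbf w.$$
Let $\zeta_s=\sum_{i=s}^lq^{2(i-s)}\rho^{-i}h_{i,1}$ for $1\le s\le l$. Since $l+1\le n$, the vector $v_{l+1}$ occurs in neither $\mathbf v$ nor $\mathbf w$. By (2.4.1), $\zeta_s$ acts on $M\otimes\mathbf v$ by $\xi_s$. It acts on $M\otimes\mathbf w$ by $\xi_{s-1}$, where $\xi_0=0$.

For $s\ge2$, the element $\zeta_s$ commutes with $e_0$. This gives $Q\xi_{s-1}=\xi_sQ$.

Next, $[\zeta_1,e_0]=-e_{0,1}$ and $[h_{n,1},e_0]=-qd\,e_{0,1}$. The element $h_{n,1}$ acts by $0$ on $M\otimes\mathbf v$, and by $-q^2\rho^n\xi_l$ on $M\otimes\mathbf w$. Comparing the two expressions for $e_{0,1}(m\otimes\mathbf v)$ gives $\xi_1Q=xQ\xi_l$. These are the relations (1.1.1). ∎

**6.2. Proposition.** *If $l\ge n$, some module of level $l$ is not isomorphic to any $\Phi_l(M)$.*

*Proof.* Replace $d$ by an indeterminate $\mathbf d$, and put $t=\mathbf d-d$. Let $\mathbf A_l$ be the quotient of $\mathbf U$, over $\mathbb C[\mathbf d^{\pm1}]$, by the Laurent polynomials in the $k_i$ that vanish on the weights of $V^{\otimes l}$. It acts on $\mathbb T=\Phi_l(\ddot H_l)$, which is free over $\mathbb C[\mathbf d^{\pm1}]$. Let $J$ be the annihilator of $\mathbb T$.

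Suppose that the regular module $\mathbf A_l/t\mathbf A_l$ has the form $\Phi_l(M)$. Then it is a quotient of a direct sum of copies of $\mathbb T/t\mathbb T$, so $J\subset t\mathbf A_l$. Since $\mathbb T$ has no torsion, $J=tJ$. Therefore $J$ kills every $t$-adically separated $\mathbf A_l$-module.

Put $\gamma=\sum_{i=0}^n(q\mathbf d)^ih_{i,1}$. It vanishes on $(1-\tau)p$ whenever $p$ has nonzero colour. The weight $\lambda=\lambda_{l-n,1}$ is represented by the composition $(l-n+1,1,\dots,1,0)$ of $l$. So $\gamma1_\lambda\in J$ by (2.4.1).

Now take the tensor product, as in 2.6, of $l-n$ vector representations and one mirror vector representation [FJMM, 3.1], with independent variables $u_s,v$ as parameters. These are the modules $P'$ for $a=1$ and $P''$ for $b=1$. The product has level $l$, because $V^*\subset V^{\otimes n}$.

In the tensor basis, the denominators of the matrix coefficients are products of binomials in two different parameters, so they are prime to $t$. The basis therefore spans a submodule that is free over the discrete valuation ring $\mathbb C[\mathbf d^{\pm1},u,v]_{(t)}$. This submodule is $t$-adically separated. But on an eigenvector of weight $\lambda$ with $G=(n,c)$, the element $\gamma$ acts by
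$$\big((q\mathbf d)^n-q/\mathbf d\big)\,c\ne0 .$$
This is a contradiction. ∎

## 7. Conclusion.

**7.1. Theorem.** *Let $n\ge2$, and let $q,d$ be multiplicatively independent. The category of bounded $\mathbf U$-modules is a direct sum of subcategories $\mathcal C_{a,b}$, $a,b\ge0$, with the following properties.*

*(i) A module in $\mathcal C_{a,b}$ has its weights among those of $V^{\otimes a}\otimes V^{*\otimes b}$, and is generated by its weight space of weight $\lambda_{a,b}$.*

*(ii) The category $\mathcal C_{a,b}$ is equivalent to the category of all right modules over $\ddot H_a(x)\otimes\ddot H_b(\bar x)$. The equivalence is $\Phi_a$ when $b=0$, and $\bar\Phi_b$ when $a=0$.*

*(iii) For every $l\ge0$, the category of modules of level $l$ is*
$$\bigoplus_{l-a-nb\,\in\,(n+1)\mathbb N}\mathcal C_{a,b}.$$

*In particular, for every $l$, the functor $\Phi_l$ is an equivalence from right $\ddot H_l(x)$-modules to the modules of level $l$ generated by their vectors of weight $l\epsilon_1$.*

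*Proof.* The decomposition and (i) are in 3.6. Part (ii) follows from 3.6, 5.4, 5.5 and 1.3(i).

The weight $\lambda_{a,b}$ is represented by the partition $(a+b,b,\dots,b,0)$ of $a+nb$. So it is a weight of $V^{\otimes l}$ exactly when $l-a-nb\in N\mathbb N$. In that case $V^{\otimes a}\otimes V^{*\otimes b}$ embeds in $V^{\otimes l}$. With (i), this proves (iii). Among the summands in (iii), only $\mathcal C_{l,0}$ has the weight $l\epsilon_1$, which gives the last assertion. ∎

**7.2. Theorem.** *Let $n\ge2$, let $q$ not be a root of unity, and let $d\in\mathbb C^\times$ be arbitrary.*

*(i) The functor $\Phi_l$ is an equivalence onto the category of modules of level $l$ if and only if $l<n$.*

*(ii) A decomposition satisfying 7.1(i) and 7.1(ii) exists if and only if $q$ and $d$ are multiplicatively independent.*

*Proof.* Part (i) is 6.1 and 6.2.

For (ii), suppose that $q,d$ are dependent. In $\mathbb C^\times\otimes\mathbb Q$ we have $x=q^{2r}$ and $\bar x=q^{2\bar r}$, with $r,\bar r$ rational and $r+\bar r=N\ge3$. By the mirror symmetry we may assume $r>1$. Then 1.3(ii) applies for some $l$, and gives $M\ne0$ with $M\mathsf S=0$. The module $\Phi_l(M)$ has no vector of weight $\lambda_{l,0}$. So either it is zero, contrary to 7.1(ii), or it is not generated in that weight, contrary to 7.1(i). ∎

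**Remark.** For generic $d$, the first summand missed by $\Phi_l$ is $\mathcal C_{0,1}$, in level $n$. It is the module category of the quantum torus $XY=\bar xYX$. In level $n+1$ the summands are $\mathcal C_{n+1,0}$, $\mathcal C_{1,1}$ and the trivial modules. For the countably many non-generic values of $d$, Theorem 7.2 says what fails, but we do not describe the modules of level $l\ge n$.
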